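# Sharp Thresholds for Bayesian Sparsity Selection in High-dimensional Gaussian DAG Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Recovering the zeros in the Cholesky factor of a precision matrix is a basic problem in high-dimensional covariance selection. Cao, Khare and Ghosh (2019b) studied it with a spike and slab prior on the Cholesky factor and a multiplicative or beta-mixture prior on its support. We find the exact signal strength needed for selection consistency. Suppose that the eigenvalues lie in $[\epsilon_0,\epsilon_0^{-1}]$ and that each column of the factor has at most $d$ non-zero off-diagonal entries, all of size at least $s$. With hyperparameters that do not depend on the true model, both posteriors concentrate on the true support once $n\epsilon_0^2s^2$ exceeds $(2\sqrt{\log p}+\sqrt{2\log (pd)})^2$ by any fixed factor. Below this value no procedure is uniformly consistent. No separate sparsity assumption is needed. We also remove the bounded eigenvalue assumption, and determine the minimax sample size, including its leading constant, for in-degrees up to $o(n)$.

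## 1 Introduction

When the number of variables $p$ exceeds the sample size $n$, inference on a covariance matrix requires structural assumptions. For ordered variables, a natural assumption is that $L$ is sparse in the modified Cholesky decomposition $\Omega=LD^{-1}L^T$ of the precision matrix. The support of $L$ is a directed acyclic graph (DAG), and the selection problem is to recover it exactly. Write $d$ for the maximal in-degree and $s$ for the smallest non-zero $|L_{kj}|$, $k>j$. Suppose for now that the eigenvalues of $\Omega$ lie in $[\epsilon_0,\epsilon_0^{-1}]$.

The frequentist literature includes penalized likelihood methods (Shojaie and Michailidis, 2010; Yu and Bien, 2017). Optimal sample sizes for DAG and neighbourhood selection have been studied up to constant factors by Gao, Tai and Aragam (2022, 2023) and Gao and Aragam (2025). Exact constants for support recovery are known in the sequence model (Butucea et al., 2018), and there are refined results for regression with a sparse Gram matrix or independent covariates (Jin, Zhang and Zhang, 2014; Ndaoud and Tsybakov, 2020). For $\ell_0$ penalties with a general fixed design, Rognon-Vael, Rossell and Zwiernik (2025) give a condition of the same shape as our Assumption 2, with an additional factor of at least 6.

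Among Bayesian methods, Cao, Khare and Ghosh (2019a) proved strong selection consistency for DAG-Wishart priors. Cao, Khare and Ghosh (2019b), henceforth CKG, treated spike and slab priors combined with the multiplicative prior of Tan et al. (2017) or the beta-mixture prior of Carvalho and Scott (2009). The weakest conditions known to us for a given ordering are those of Lee, Lee and Lin (2019, Theorem 3.1), who use a data-dependent prior and a fractional likelihood. Later work has extended the theory to unknown orderings (Zhou and Chang, 2023; Chang, Cai and Zhou, 2024).

These results do not locate the boundary of consistent selection, nor do they show that an ordinary posterior can reach it. We settle both questions. Put
$$\mu_*=2\sqrt{\log p}+\sqrt{2\log (pd)},\qquad\text{so that}\qquad 11.6\log p\le\mu_*^2\le16\log p .$$
For $p\ge n$ and $\log p=o(n)$ the sufficient conditions compare as follows.

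| | Sparsity | Signal |
|---|---|---|
| CKG | $d^2\log p=o(n)$ | $ns^2/(d\log p)\to\infty$ |
| Lee, Lee and Lin | $d\log p\le cn$, where $c<10^{-7}$ | $n\epsilon_0^2s^2\ge C\log p$, where $C>256$ |
| Theorems 4.2 and 5.2 | none | $n\epsilon_0^2s^2\ge C\mu_*^2$, for any $C>1$ |

Theorem 6.1 shows that no estimator succeeds with $C<1$. The last row follows from a general result, Theorem 4.1, which allows unbounded eigenvalues and in-degrees of larger order than $n/\log p$. Finally, for a scale-free signal strength $\theta$, Theorem 6.2 shows that the minimax sample size is asymptotic to
$$n_*=\max\left\{\frac{\mu_*^2}{\theta},\ \frac{2d\log(p/d)}{\log(1+d\theta)}\right\}.\tag{1}$$

The main difficulty comes from models that replace true parents by correlated non-parents. A union bound over both the omitted and the added variables loses the constant. We avoid it with an adaptive Gaussian projection (Lemma 7.1), which bounds each likelihood ratio by a factor for the omitted parents times a factor for the added ones.

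Section 2 gives background and Section 3 specifies the model. Sections 4 and 5 contain the results for the two priors, and Section 6 establishes optimality. Proofs are in Section 7, and Section 8 discusses what remains open.

## 2 Preliminaries

This section recalls Gaussian DAG models and the prior on the Cholesky parameter.

### 2.1 Gaussian DAG Models

Let $Y=(Y_1,\dots,Y_p)^T\sim N_p(0,\Omega^{-1})$ with $\Omega=LD^{-1}L^T$, where $L$ is unit lower triangular and $D=\mathrm{diag}(D_1,\dots,D_p)$. Then
$$Y_j\mid Y_{j+1},\dots,Y_p\ \sim\ N\Big(-\sum_{k>j}L_{kj}Y_k,\ D_j\Big).$$
A *pattern* $Z$ is a set of edges $(k,j)$ with $k>j$, and $Z_j=\{k:(k,j)\in Z\}$ is the parent set of $j$. The pattern of $L$ is $\{(k,j):k>j,\ L_{kj}\ne0\}$.

### 2.2 Notations

The rows of the $n\times p$ data matrix $X$ are independent copies of $Y$. Its columns are $X_k$. For an index set $T$, $X_T$ is the corresponding submatrix and $P_T$ is the projection onto its column space. Norms are Euclidean or spectral, and $\succeq$ is the positive semidefinite order.

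Limits are taken as $n\to\infty$ with $p\to\infty$. All parameters may depend on $n$, except for the fixed constants $\eta,\epsilon_0\in(0,1)$. Inequalities are asserted for large $n$, and $C$ denotes constants independent of $n$. "With high probability" means with probability tending to one.

### 2.3 Spike and Slab Prior on the Cholesky Parameter

As in CKG, given $Z$ we set $L_{kj}=0$ for $k>j$ with $(k,j)\notin Z$, and take independently
$$L_{kj}\mid D_j\sim N(0,\tau^2D_j)\ \text{ for }(k,j)\in Z,\qquad \pi(D_j)\propto D_j^{-\lambda_1-1}e^{-\lambda_2/D_j},\tag{2}$$
where $\tau>0$ and $\lambda_1,\lambda_2\ge0$.

## 3 Model Specification

### 3.1 Multiplicative Prior

Let $\omega_1,\dots,\omega_p$ be independent $\mathrm{Beta}(\alpha_1,\alpha_2)$ variables. Given these, include each edge $(k,j)$ independently with probability $\omega_k\omega_j$. We write $\pi(Z)$ for the resulting marginal probability of $Z$.

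### 3.2 Hierarchical Model Formulation

Call $Z$ *admissible* if $\max_j|Z_j|\le R$, where $R$ is an integer. Following CKG, we condition the prior on admissibility and combine it with (2). Put $\nu=n+2\lambda_1$. Integrating out $(L,D)$ gives, for admissible $Z$,
$$\pi(Z\mid X)\propto\pi(Z)\prod_j\mathcal L_j(Z_j),\qquad \mathcal L_j(T)=\frac{\{Q_j(T)+2\lambda_2\}^{-\nu/2}}{\det(I+\tau^2X_T^TX_T)^{1/2}},\tag{3}$$
where $Q_j(T)=\min_\beta\{\|X_j-X_T\beta\|^2+\|\beta\|^2/\tau^2\}$.

The true precision matrix is $\Omega_0=\Sigma_0^{-1}=L_0D_0^{-1}L_0^T$, with pattern $Z_0$. We write $\bar P$ and $\bar E$ for the true probability and expectation, and set $m=\max(|Z_0|,2)$.

We use only three properties of $\pi(Z)$. Call the prior *regular with constants* $(q_1,q_2,q_3)$, where $0<q_1\le q_2$, if there are weights $w(\mathcal B)$ on the edge sets $\mathcal B$ disjoint from $Z_0$, with $w(\emptyset)=1$, such that:

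- **(P1)** $\pi(Z)/\pi(Z_0)\le q_1^{-|Z_0\setminus Z|}\,w(Z\setminus Z_0)$ for every $Z$.
- **(P2)** $\sum_{|\mathcal B|=b}w(\mathcal B)\le(p^2q_2)^b$ for every $b$.
- **(P3)** Adding one edge multiplies $\pi(Z)$ by at most $q_3$ whenever the result is admissible.

**Lemma 3.1.** *The multiplicative prior is regular with*
$$q_1=\Big(\frac{\alpha_1}{\alpha_1+\alpha_2+(p\alpha_1+2m)/\alpha_2}\Big)^2,\quad q_2=\Big(\frac{\alpha_1+2+2m/p}{\alpha_2}\Big)^2,\quad q_3=\Big(\frac{\alpha_1+p}{\alpha_2}\Big)^2 .$$

**Remark 1.** This replaces Lemma 3.1 in the arXiv version of CKG, which charges each edge to only one endpoint and does not hold as stated. For fixed $\alpha_1$, $Z=\emptyset$ and $|Z_0|=1$, that lemma bounds $\pi(Z)/\pi(Z_0)$ by $O(\alpha_2)$, whereas (7) below shows that the ratio is at least $\alpha_2^2/\alpha_1^2$. Our proofs use no result of CKG.

## 4 Model Selection Consistency

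Let $S_j$ be the true parent set of $j$ and let $S_j^c=\{j+1,\dots,p\}\setminus S_j$. Define
$$\xi_{ij}=-\frac{(L_0)_{ij}Y_i}{\sqrt{D_{0j}}}\quad(i\in S_j),\qquad \Gamma_j=\mathrm{Cov}\big((\xi_{ij})_{i\in S_j}\mid Y_{S_j^c}\big).$$
Thus $\Gamma_j$ measures, in units of the noise variance, the part of the parents' contributions that the non-parents cannot explain. For an integer $1\le d\le p$ we consider two classes.

- $\mathcal C(d,\theta)$ consists of all $\Omega_0$ with $|S_j|\le d$ and $\Gamma_j\succeq\theta I$ for every $j$.
- $\mathcal U(\epsilon_0,d,s)$ consists of all $\Omega_0$ with eigenvalues in $[\epsilon_0,\epsilon_0^{-1}]$, with $|S_j|\le d$ for every $j$, and with $|(L_0)_{ij}|\ge s$ on $Z_0$.

The first class is invariant under rescaling of the variables. The second is the class used by CKG and by Lee, Lee and Lin (2019).

Let $\sigma_-$ be the smallest eigenvalue of $\Sigma_0$ and $\sigma_+$ its largest diagonal entry. The covariance of any set of coordinates given any disjoint set is $\succeq\sigma_-I$, and $D_{0j}\le\sigma_+$. Hence
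$$\mathcal U(\epsilon_0,d,s)\subset\mathcal C(d,\epsilon_0^2s^2).\tag{4}$$
The penalty that the prior places on a true edge is measured by
$$\Lambda=\log(1/q_1)+\tfrac12\log(n\tau^2\sigma_+).$$

### 4.1 Assumptions

#### 4.1.1 Assumptions on the True Parameter Class

**Assumption 1.** $\Omega_0\in\mathcal C(d,\theta)$ and $d+\log p=o(n)$.

Here the sum $d+\log p$ replaces the products $d^2\log p$ and $d\log p$ of earlier work.

**Assumption 2.** $n\theta\ge(1+\eta)\big(\sqrt{2\Lambda}+\sqrt{2\log m}\big)^2$.

This is the beta-min condition. Its first term pays the penalty, and its second covers the largest noise among the true edges.

#### 4.1.2 Assumptions on the Prior Hyperparameters

**Assumption 3.** $d\le R\le p/8$, $\ R+\lambda_1=o(n)$, and $\tau^{-2}+\lambda_2=o(\sigma_-\log p)$.

The last condition limits the shrinkage caused by (2).

**Assumption 4.** $p^2q_2\le p^{-\eta}\sqrt{n\tau^2\sigma_-}$.

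This corrects for the multiplicity of false edges. It implies $\Lambda\ge(2+\eta)\log p\ge\log m$.

**Assumption 5.** Either (a) $d\Lambda=o(n)$, or (b) both
$$n\log(1+d\theta)\ge2(1+\eta)d\Lambda\qquad\text{and}\qquad pq_3/R\le p^{-\eta}\sqrt{n\tau^2\sigma_-}.$$

Alternative (b) covers large in-degrees. For example, if $p$ is polynomial in $n$, $\Lambda=O(\log p)$ and $\theta$ is bounded away from zero, its first inequality holds for every $d=o(n)$.

### 4.2 Strong Model Selection Consistency

**Theorem 4.1.** *For the multiplicative prior, Assumptions 1–5 imply $\pi(Z_0\mid X)\to1$ in $\bar P$-probability.*

Posterior ratio consistency and consistency of the mode follow at once.

**Corollary 4.1.** *Under the same assumptions, $\max_{Z\ne Z_0}\pi(Z\mid X)/\pi(Z_0\mid X)\to0$ in probability, and the posterior mode equals $Z_0$ with high probability.*

**Remark 2.** Theorem 4.1 contains Theorems 4.1 and 4.2 of CKG when $\tau$ and $1/\alpha_1$ are at most polynomial in $p$. Their assumptions then give Assumptions 1, 3 and 4, as well as $\Lambda=O(\log p)$, $d\Lambda=o(n)$ and $n\theta/\Lambda\to\infty$. Some upper bound on $\tau$ is unavoidable, because the posterior tends to the empty pattern as $\tau\to\infty$. Their proof also uses one.

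### 4.3 Consistency at the Sharp Threshold

**Theorem 4.2.** *Let $p\ge n$ and $\log p=o(n)$. Take*
$$\tau=\lambda_1=\lambda_2=1,\qquad R=\lfloor n/\log p\rfloor,\tag{5}$$
*and use the multiplicative prior with $\alpha_1=p$ and $\alpha_2=\alpha_1p^{1+\eta}n^{-1/4}$. If $n\epsilon_0^2s^2\ge(1+\eta)^3\mu_*^2$, then*
$$\inf_{\Omega_0\in\mathcal U(\epsilon_0,d,s)}\bar E\,\pi(Z_0\mid X)\to1 .\tag{6}$$
*If $d=p^{o(1)}$ and $d\log p=o(n)$, the same holds with $\alpha_1=1$.*

The hyperparameters do not involve $d$, $s$ or $\epsilon_0$, and $\eta$ may be arbitrarily small.

## 5 Results for the Beta-mixture Prior

Under the beta-mixture prior, $q\sim\mathrm{Beta}(\alpha_1,\alpha_2)$, and given $q$ each of the $N=\binom p2$ edges is included independently with probability $q$. We again condition on admissibility.

**Lemma 5.1.** *If $\alpha_2\ge1$ and $R\le p/8$, the beta-mixture prior is regular with*
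$$q_2=\frac{\alpha_1+m}{\alpha_2+N},\qquad q_1=\frac{\min(\alpha_1,1)}{7}\,q_2,\qquad q_3=pRq_2 .$$

For this prior, the second inequality in Assumption 5(b) is the same as Assumption 4.

**Theorem 5.2.** *For the beta-mixture prior with $\alpha_2\ge1$, Assumptions 1–5 imply $\pi(Z_0\mid X)\to1$ in probability. In particular, let $p\ge n$ and $\log p=o(n)$, and take (5), $\alpha_1=p^2$ and $\alpha_2=p^{4+2\eta}n^{-1/2}$. Then (6) holds whenever $n\epsilon_0^2s^2\ge(1+\eta)^3\mu_*^2$.*

**Remark 3.** CKG require $\alpha_2$ to grow faster than $p^2$ for strong consistency. Theorem 5.2 also covers the uniform prior $\alpha_1=\alpha_2=1$, for which Assumption 4 holds once $n\tau^2\sigma_-\ge Cm^2p^{2\eta}$.

## 6 Optimality of the Thresholds

The constant in Theorems 4.2 and 5.2 cannot be lowered by any method, even one that knows $\epsilon_0$, $d$ and $s$.

**Theorem 6.1.** *Let $\log p=o(n)$ and $d\le\min(n,p/2)$. If $n\epsilon_0^2s^2\le(1-\eta)\mu_*^2$, then every estimator $\hat Z$ satisfies*
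$$\inf_{\Omega_0\in\mathcal U(\epsilon_0,d,s)}\bar P(\hat Z=Z_0)\to0 .$$

Without eigenvalue bounds, the second term of (1) also matters.

**Theorem 6.2.** *Let $d+\log p=o(n)$ and $d\le p^{1-c}$ for a fixed $c>0$.*

*(a) If $n\ge(1+\eta)^2n_*$, there is an estimator, tuned only by $n,p,d,\eta$, with $\inf_{\mathcal C(d,\theta)}\bar P(\hat Z=Z_0)\to1$.*

*(b) If $n\le(1-\eta)n_*$, then $\inf_{\mathcal C(d,\theta)}\bar P(\hat Z=Z_0)\to0$ for every estimator.*

**Remark 4.** Each term of (1) has a precedent under independence. The value $\mu_*$ is the sequence model boundary of Butucea et al. (2018) for $pd$ signals among $p^2$ coordinates. The second term is the capacity bound for regression with independent covariates (Wang, Wainwright and Ramchandran, 2010; Reeves, Xu and Zadik, 2019), and our proof of its necessity is the standard information density argument (Scarlett and Cevher, 2017). The main new point is that these two bounds are attained over the whole class, whatever the unknown dependence among the variables.

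## 7 Proofs

### 7.1 Proofs of Lemmas 3.1 and 5.1

*Proof of Lemma 3.1.* Fix $Z$ and $(k,j)\notin Z$, and let $Z^+=Z\cup\{(k,j)\}$. Put $x_l=\alpha_1+\deg_Z(l)$, where the degree counts both parents and children. Let $E$ denote expectation under the density proportional to
$$\prod_l\omega_l^{x_l-1}(1-\omega_l)^{\alpha_2-1}\prod_{l>l',\ (l,l')\notin Z^+}(1-\omega_l\omega_{l'}).$$
Then $\pi(Z^+)/\pi(Z)=E(\omega_j\omega_k)/\{1-E(\omega_j\omega_k)\}$.

Let $f$ and $E_l$ be the density of $\omega_l$ and the expectation given the other coordinates. Integrating the derivative of $\omega(1-\omega)f(\omega)$ over $(0,1)$ gives
$$x_lE_l(1-\omega_l)-\alpha_2E_l\omega_l=E_l\Big[\omega_l\sum_{l'}\omega_{l'}\frac{1-\omega_l}{1-\omega_l\omega_{l'}}\Big],$$
where $l'$ ranges over the non-neighbours of $l$ in $Z^+$. Each fraction lies in $[0,1]$, so
$$\frac{x_l}{x_l+\alpha_2+\sum_{l'}\omega_{l'}}\le E_l\omega_l\le\frac{x_l}{x_l+\alpha_2}.$$
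In particular $E\sum_l\omega_l\le(p\alpha_1+2|Z|)/\alpha_2$. The variables $\omega_j$ and $\omega_k$ are independent given the rest. Using Jensen's inequality for the lower bound, we obtain
$$\Big(\frac{\alpha_1}{\alpha_1+\alpha_2+(p\alpha_1+2|Z|)/\alpha_2}\Big)^2\le\frac{\pi(Z^+)}{\pi(Z)}\le\frac{x_jx_k}{\alpha_2^2}.\tag{7}$$
This proves (P3). To pass from $Z_0$ to $Z$, first delete $Z_0\setminus Z$ and then add $Z\setminus Z_0$. By (7), (P1) holds with
$$w(\mathcal B)=\alpha_2^{-2|\mathcal B|}\prod_l\ \prod_{0\le i<\deg_{\mathcal B}(l)}\{\alpha_1+\deg_{Z_0}(l)+i\}.$$
Let $w_b$ be the sum in (P2). Each set of size $b+1$ arises in $b+1$ ways by adding an edge to a set of size $b$. With $x=p\alpha_1+2m$ and $b\le p^2/2$, this gives
$$w_{b+1}\le w_b\frac{(x+2b)^2}{2(b+1)\alpha_2^2}\le w_b\frac{x^2+4b}{\alpha_2^2}\le w_b\,p^2q_2 .\qquad\square$$

*Proof of Lemma 5.1.* Adding an edge to a pattern with $i$ edges multiplies its probability by $o_i=(\alpha_1+i)/(\alpha_2+N-1-i)$, which increases with $i$. Let $m_0=|Z_0|$.

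For $1\le a\le m_0$, the geometric mean of $\alpha_1+i$ over $m_0-a\le i<m_0$ is at least its geometric mean over $0\le i<m_0$. The latter is at least $\alpha_1$, and also at least $\min(\alpha_1,1)(m_0!)^{1/m_0}\ge\min(\alpha_1,1)m/6$. Hence $\prod_{i=m_0-a}^{m_0-1}o_i\ge q_1^a$, and (P1) holds with $w(\mathcal B)=\prod_{0\le i<|\mathcal B|}o_{m_0+i}$. Next,
$$\sum_{|\mathcal B|=b}w(\mathcal B)=\prod_{0\le i<b}\frac{\alpha_1+m_0+i}{i+1}\cdot\frac{N-m_0-i}{\alpha_2-1+N-m_0-i}\le\Big(\frac{(\alpha_1+m)N}{\alpha_2-1+N}\Big)^b\le(p^2q_2)^b.$$
Finally, admissible patterns have at most $pR\le N/2$ edges. For $i<pR$ we have $o_i\le2(\alpha_1+pR)/(\alpha_2+N)\le pRq_2$. $\square$

### 7.2 Bounds on Likelihood Ratios

Throughout this subsection, Assumption 1 holds, $d\le R$, and $R+\lambda_1=o(n)$. Fix $h\in(0,1)$ and a sequence $\rho\to0$ with $R+\log p\le n\rho$. Put $b_0=\lfloor n\rho^{1/4}/\log p\rfloor$.

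When the column $j$ is fixed we write $S=S_j$, $\xi_i=\xi_{ij}$ and $y=X_j/\sqrt{D_{0j}}$. For a candidate parent set $T$ with $|T|\le R$, let
$$A=S\setminus T,\quad B=T\setminus S,\quad a=|A|,\quad b=|B|,$$
$$\mathrm{RSS}(T)=\|(I-P_T)y\|^2,\qquad \mathrm{LR}_j(T)=\{\mathrm{RSS}(S)/\mathrm{RSS}(T)\}^{\nu/2}.$$
For a linear combination $f$ of $Y_1,\dots,Y_p$, let $\hat f\in\mathbb R^n$ be the vector of its observed values divided by $\sqrt n$. Then
$$y=\sqrt n\sum_{i\in S}\hat\xi_i+\varepsilon,$$
where $\varepsilon\sim N_n(0,I)$ is independent of $\mathcal F_j=\sigma(X_{j+1},\dots,X_p)$.

Define the dual variables $(\xi_i^*)_{i\in S}=\sqrt\theta\,\Gamma_j^{-1}\{\xi-\bar E(\xi\mid Y_{S^c})\}$. They are population versions of the score directions used in debiasing (Zhang and Zhang, 2014). They satisfy
$$\mathrm{Cov}(\xi_i^*,\xi_l)=\sqrt\theta\,1_{\{i=l\}},\qquad\mathrm{Cov}(\xi_i^*,Y_k)=0\ \ (k\in S^c),\qquad\mathrm{Cov}(\xi^*)\preceq I.\tag{8}$$
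For $A\subset S$ let $\psi_A=\{Y_j-\bar E(Y_j\mid Y_k,\ k>j,\ k\notin A)\}/\sqrt{D_{0j}}$. Then
$$\mathrm{Var}(\psi_A)=1+\min\{x^T\Gamma_jx:\ x_i=1\text{ for }i\in A\}\ge1+a\theta.\tag{9}$$

We use two standard facts. First, the singular values of an $n\times k$ standard Gaussian matrix, $k\le n$, lie within $\sqrt k+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Apply this with $t^2=2(b_0+2)\log p$ to the at most $p^{b_0+1}$ spaces
$$V_{j,B}=\mathrm{span}(Y_j,Y_S,\xi^*,Y_B),\qquad B\subset S^c,\ |B|\le b_0,$$
each of dimension at most $2d+b_0+1$. Apply it also, with $t^2=4(d+\log p)$, to the at most $p2^d$ variables $\psi_A$. We obtain an event $G$ with $\bar P(G)\to1$ on which, with $\delta=C\rho^{1/8}$,
$$|\langle\hat f,\hat g\rangle-\mathrm{Cov}(f,g)|\le\delta\,\mathrm{sd}(f)\,\mathrm{sd}(g)\quad\text{for all such }j,B\text{ and all }f,g\in V_{j,B},\tag{10}$$
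$$\big|\,\|\hat\psi_A\|^2/\mathrm{Var}(\psi_A)-1\big|\le C\sqrt\rho\quad\text{for all }j\text{ and }A\subset S_j.\tag{11}$$
In particular, $|\mathrm{RSS}(S)/n-1|\le\delta$ on $G$.

Second, if $W\sim\mathrm{Beta}(k/2,b/2)$ with $k\ge n-2R$ and an integer $b\ge1$, then
$$EW^{-h\nu/2}\le\prod_{0\le i<b}\frac{k+2i}{k-h\nu+2i}\le C^b.\tag{12}$$
Indeed, raising the second parameter to $b$ makes $W$ stochastically smaller, and the product is then the exact moment.

The next lemma is the key step. It enlarges a subspace until the projection of the noise is, in each of $d$ given directions, either exact or bounded. The cost does not depend on $d$. Revealing a Gaussian vector along adaptively chosen directions is a familiar device; see, for example, Bolthausen (2014).

**Lemma 7.1.** *For each $t\in(0,1)$ there are constants $\kappa,C$ with the following property. Let $r$ be standard Gaussian in a Euclidean space, let $K$ be a subspace of dimension $b$, and let $u_1,\dots,u_d$ satisfy $\sum_i\langle u_i,x\rangle^2\le4\|x\|^2$ for all $x$. Then there is a vector $z=z(r)$, equal to $0$ if $b=0$, such that*

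1. *$z-r$ is orthogonal to $K$;*
2. *for each $i$, either $\langle u_i,z\rangle=\langle u_i,r\rangle$ or $|\langle u_i,z\rangle|\le\kappa$;*
3. *$E\exp(t\|z\|^2/2)\le C^b$.*

*Proof.* Assume $b\ge1$. Start from $K_0=K$, and let $z_k$ be the projection of $r$ onto $K_k$. If some $u_i\notin K_k$ has $|\langle u_i,z_k\rangle|>\kappa$, let $i_k$ be the smallest such index and put $K_{k+1}=K_k+\mathbb Ru_{i_k}$. Otherwise stop, and set $k_*=k$ and $z=z_k$. Properties 1 and 2 are immediate.

For $k<k_*$ we have $\langle u_{i_k},z_{k+1}\rangle=\langle u_{i_k},z\rangle$, and therefore
$$\kappa<|\langle u_{i_k},z\rangle|+2\|z_{k+1}-z_k\|.$$
The indices $i_k$ are distinct and the increments are orthogonal. Taking Euclidean norms over $k<k_*$ gives $\kappa\sqrt{k_*}\le4\|z\|$.

After stopping, continue the chain by adjoining vectors from a fixed basis until the space is filled. Each new unit direction is orthogonal to the earlier ones and is determined by the coordinates of $r$ already revealed. By induction, the successive coordinates are independent $N(0,1)$. Thus $\|z_k\|^2\sim\chi^2_{b+k}$ for each fixed $k$. Let $t'=(1+t)/2$. On $\{k_*=k\}$ we have $\|z_k\|^2\ge\kappa^2k/16$, so
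$$Ee^{t\|z\|^2/2}\le\sum_k e^{-(t'-t)\kappa^2k/32}\,Ee^{t'\|z_k\|^2/2}\le\sum_{k\ge0}e^{-(t'-t)\kappa^2k/32}(1-t')^{-(b+k)/2}.$$
For a large enough $\kappa$, depending only on $t$, this is at most $2(1-t')^{-b/2}$. $\square$

We first treat sets $T$ that omit few true parents.

**Lemma 7.2.** *Let $\ell\ge\log m$ and $\ell\to\infty$, and suppose that $n\theta\ge(1+\eta)(\sqrt{2\ell}+\sqrt{2\log m})^2$. Put $a_0=n\rho^{1/3}/\ell$. There are non-negative random variables $U_{ij}$, for $(i,j)\in Z_0$, and $M_j(B)$, for $B\subset S_j^c$ with $|B|\le R$, such that*

1. *$\sum_{(i,j)\in Z_0}U_{ij}\to0$ in probability;*
2. *$M_j(\emptyset)=1$, $M_j(B)$ is a function of $X_j,\dots,X_p$, and $\bar E[M_j(B)^h\mid\mathcal F_j]\le p^{o(1)|B|}$, where the $o(1)$ is deterministic and uniform;*
3. *with high probability, for all $j$ and all $T$ with $a\le a_0$,*
$$e^{a\ell}\,\mathrm{LR}_j(T)\le M_j(B)\prod_{i\in A}U_{ij}.$$

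*Proof.* Put $x_1=\sqrt{2\ell}$ and $x_2=\sqrt{2\log m}$, so that $1\le x_2\le x_1$. By decreasing $\theta$ we may assume that $\mu:=\sqrt{n\theta}=\sqrt{1+\eta}\,(x_1+x_2)$. Then $a_0\mu^2=O(n\rho^{1/3})$. Take $\kappa$ from Lemma 7.1 with $t=\sqrt h$, and fix $\gamma$ with $1/(1+\eta)<\gamma<1$.

*Step 1: the variables $U_{ij}$.* Fix $j$ and let $u_i=\widehat{\xi_i^*}$. Let $u_i'$ be the vector in the column space of $X_S$ such that $\langle u_i',\hat f\rangle=\mathrm{Cov}(\xi_i^*,f)$ for all $f\in\mathrm{span}(Y_S)$. Put $u_i''=u_i'+(I-P_S)u_i$. On $G$, (8) and (10) give $\|u_i'-P_Su_i\|\le2\delta$ and
$$\sum_{i\in S}\langle u_i,x\rangle^2\le(1+\delta)\|x\|^2\ \text{ for all }x,\qquad\max_{i\in S}\max(\|u_i'\|,\|u_i''\|)\le1+3\delta.\tag{13}$$
Let $H_j\supset G$ be the event that (13) holds. It belongs to $\mathcal F_j$. Define
$$\zeta_i=\max\{|\langle u_i',\varepsilon\rangle|,|\langle u_i'',\varepsilon\rangle|\},\qquad t_i=(\mu-\kappa-\zeta_i)_+,\qquad U_{ij}=\exp(\ell-\gamma t_i^2/2).$$
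Conditioning on $\mathcal F_j$ shows that $\bar E[e^{\gamma\zeta_i^2/2}1_{H_j}]\le C$. By the Cauchy–Schwarz inequality,
$$(\mu-\kappa)^2\le(t_i+\zeta_i)^2\le(x_1+x_2)(t_i^2/x_1+\zeta_i^2/x_2).$$
Since $|Z_0|\le e^{x_2^2/2}$, it follows that
$$\bar E\Big[1_G\sum_{(i,j)\in Z_0}U_{ij}^{x_2/x_1}\Big]\le C\exp\Big[\frac{x_2(x_1+x_2)}2\Big\{1-\frac{\gamma(\mu-\kappa)^2}{(x_1+x_2)^2}\Big\}\Big].$$
The expression in braces tends to $1-\gamma(1+\eta)<0$, so the bound tends to zero. As $x_2/x_1\le1$, claim 1 follows.

*Step 2: $b\le b_0$.* Condition on $\mathcal F_j$. On $H_j$, apply Lemma 7.1 in the range of $I-P_S$ to $r=(I-P_S)\varepsilon$, the vectors $(I-P_S)u_i$, and the column space $K$ of $(I-P_S)X_B$. Off $H_j$ set $z=0$. The vector $z$ depends on $j$ and $B$, but not on $A$. Put
$$M_j(B)=\exp\{\|z\|^2/(2\sqrt h)\}.$$
Then claim 2 holds with the bound $C^b$. By Markov's inequality, $M_j(B)^h\le p^{4b}$ for all $j$ and all such $B$, outside an event of probability at most $\sum_{b\ge1}p^{1+b}C^bp^{-4b}\to0$. We work on $G$ and outside this event, so that $\|z\|^2=O(b_0\log p)=o(n)$ uniformly.

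Let $v=P_Sy-P_Ty$. Write $v=\hat f$ with $f=f_S-f_T$, where $f_S\in\mathrm{span}(Y_S)$ and $f_T\in\mathrm{span}(Y_T)$ represent the two fits. For $i\in A$, $\xi_i^*$ is uncorrelated with $Y_T$ by (8). Hence
$$g_i:=\mathrm{Cov}(\xi_i^*,f)=\langle u_i',y\rangle=\mu+\langle u_i',\varepsilon\rangle.$$
By property 2 of Lemma 7.1, either $g_i+\langle u_i,z\rangle=\mu+\langle u_i'',\varepsilon\rangle$ or $|\langle u_i,z\rangle|\le\kappa$. In both cases $|g_i+\langle u_i,z\rangle|\ge t_i$.

Apply (10) to $f$ and $\sum_{i\in A}c_i\xi_i^*$, for all unit vectors $c$. This gives
$$\sum_{i\in A}(g_i-\langle u_i,v\rangle)^2\le\delta^2\,\mathrm{Var}(f)\le4\delta^2\|v\|^2.$$
Together with (13), it yields
$$\Big(\sum_{i\in A}t_i^2\Big)^{1/2}\le(1+\delta)\|v+z\|+2\delta\|v\|\le(1+3\delta)\|v+z\|+2\delta\|z\|.$$
Now $(I-P_T)y=r+v$. Also $\langle r,v\rangle=\langle z,v\rangle$, because $(I-P_S)v\in K$. Therefore
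$$\mathrm{RSS}(T)-\mathrm{RSS}(S)=\|v+z\|^2-\|z\|^2\ge(1-C\delta)\sum_{i\in A}t_i^2-(1+C\delta)\|z\|^2=:\Delta.$$
Since $\sum_{i\in A}t_i^2\le a_0\mu^2$, we have $\Delta=o(n)$ uniformly. Using $\mathrm{RSS}(S)/\nu\to1$, we get
$$\log\mathrm{LR}_j(T)\le-\frac\nu2\log\Big(1+\frac{\Delta}{\mathrm{RSS}(S)}\Big)=-\{1+o(1)\}\frac\Delta2\le-\frac\gamma2\sum_{i\in A}t_i^2+\frac{\|z\|^2}{2\sqrt h}.$$
This is claim 3.

*Step 3: $b>b_0$.* Put $W=\mathrm{RSS}(S\cup B)/\mathrm{RSS}(S)$ and $M_j(B)=e^{a_0\mu^2/2}W^{-\nu/2}$. Claim 3 holds because $\mathrm{RSS}(T)\ge\mathrm{RSS}(S\cup B)$ and $U_{ij}\ge e^{\ell-\mu^2/2}$. Given $\mathcal F_j$, we have $W\sim\mathrm{Beta}((n-|S|-b)/2,b/2)$. Claim 2 follows from (12), since $a_0\mu^2=O(n\rho^{1/3})$ and $b\log p>n\rho^{1/4}$. $\square$

For sets that omit many parents, a cruder bound is enough.

**Lemma 7.3.** *For all $j$ and $|T|\le R$, $\ \bar E[\mathrm{LR}_j(T)^h1_G]\le e^{Cn\sqrt\rho}(1+a\theta)^{-hn/2}$.*

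*Proof.* Write $y=\sqrt n\,\hat\psi_A+x$. Both $x$ and $X_T$ are functions of the columns $X_k$ with $k>j$ and $k\notin A$, so they are jointly independent of $\hat\psi_A$. Choose, as a function of $(x,X_T)$, a subspace of dimension $R+1$ containing $x$ and the columns of $X_T$. Projecting off this subspace gives
$$\mathrm{RSS}(T)\ge n\|\hat\psi_A\|^2W,\qquad W\sim\mathrm{Beta}\big((n-R-1)/2,(R+1)/2\big).$$
Also $\mathrm{RSS}(S)\le n\|\hat\psi_\emptyset\|^2$. By (9) and (11), on $G$ we have $\mathrm{LR}_j(T)\le e^{Cn\sqrt\rho}(1+a\theta)^{-n/2}W^{-\nu/2}$. Now apply (12) and $R+1\le n\rho$. $\square$

It remains to compare marginal likelihoods with $\mathrm{LR}_j$. Let $\beta=-((L_0)_{ij})_{i\in S}$. The matrix $\Omega_0$ dominates the $j$th rank-one term of $L_0D_0^{-1}L_0^T$, so
$$(1+\|\beta\|^2)/D_{0j}\le1/\sigma_-.\tag{14}$$

**Lemma 7.4.** *Let Assumption 3 hold, and put $c_n=2\exp\{(18\tau^{-2}+4\lambda_2)/\sigma_-\}=p^{o(1)}$. With high probability, for all $j$ and $|T|\le R$,*
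$$\frac{\mathcal L_j(T)}{\mathcal L_j(S)}\le c_n^{a+b}(n\tau^2\sigma_+)^{a/2}(n\tau^2\sigma_-)^{-b/2}\,\mathrm{LR}_j(T).$$

*Proof.* We may assume $a+b\ge1$, and we work on $G$. The least squares estimate $\tilde\beta$ on $S$ satisfies
$$n\sigma_-\|\tilde\beta-\beta\|^2/2\le\|X_S(\tilde\beta-\beta)\|^2\le D_{0j}\|\varepsilon\|^2\le2nD_{0j}.$$
By (14), $\|\tilde\beta\|^2\le9D_{0j}/\sigma_-$ and $D_{0j}\ge\sigma_-$. Thus
$$\{Q_j(S)+2\lambda_2\}/D_{0j}\le\mathrm{RSS}(S)+(9\tau^{-2}+2\lambda_2)/\sigma_-,\qquad Q_j(T)/D_{0j}\ge\mathrm{RSS}(T).$$
As $\mathrm{RSS}(S)\ge n/2$ and $\nu\le2n$, the ratio of the numerators in (3) is at most $(c_n/2)\mathrm{LR}_j(T)$.

Adjoining an index $k$ to a set $F$ multiplies the determinant in (3) by $1+\tau^2X_k^T(I+\tau^2X_FX_F^T)^{-1}X_k$. This factor lies between $\tau^2\|(I-P_F)X_k\|^2$ and $1+\tau^2\|X_k\|^2$. The latter is at most $4n\tau^2\sigma_+$, since $n\tau^2\sigma_+\to\infty$. Hence passing from $S\cap T$ to $S$ multiplies the determinant by at most $(4n\tau^2\sigma_+)^a$.

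Now pass from $S\cap T$ to $T$. Given the columns already included, each $\|(I-P_F)X_k\|^2$ is at least $\sigma_-$ times a chi-square variable with at least $3n/4$ degrees of freedom. For $t=\lfloor n/8\rfloor$, such a variable has moment of order $-t$ at most $(n/2)^{-t}$. By successive conditioning and Markov's inequality, the determinant is multiplied by at least $(n\tau^2\sigma_-/4)^b$, except with probability $2^{-tb}$. These probabilities sum to at most $p2^d\sum_{b\ge1}(p2^{-t})^b\to0$. Combining the three bounds proves the lemma. $\square$

### 7.3 Proofs of Theorems 4.1, 4.2 and 5.2

*Proof of Theorem 4.1 and the first part of Theorem 5.2.* The argument applies to any regular prior. It bounds posterior sums through fractional moments, in the spirit of Walker (2004).

Put $\ell=\Lambda+\log c_n$ and $\phi=c_n(n\tau^2\sigma_-)^{-1/2}$. Since $\ell/\Lambda\to1$, Lemma 7.2 applies with $\eta/2$ in place of $\eta$. Assumption 4 gives $p^2q_2\phi\le p^{-\eta/2}$. Choose $h<1$ with $2(1-h)<h\eta/2$. Take $\rho=(R+\log p+d\Lambda)/n$ under Assumption 5(a), and $\rho=(R+\log p)/n$ under Assumption 5(b).

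For an admissible $Z$, let $a_j=|S_j\setminus Z_j|$ and $b_j=|Z_j\setminus S_j|$. Call column $j$ *heavy* if $a_j>a_0$. Let $\mathcal A$ and $\mathcal B$ be the sets of omitted and added edges in the remaining columns, and let $\mathcal B_j$ be the parent set of $j$ in $\mathcal B$. Remove the added edges of the heavy columns using (P3), and then apply (P1) and Lemmas 7.2 and 7.4. With high probability, for all admissible $Z$,
$$\frac{\pi(Z\mid X)}{\pi(Z_0\mid X)}\le\prod_{(i,j)\in\mathcal A}U_{ij}\ \cdot\ w(\mathcal B)\phi^{|\mathcal B|}\prod_jM_j(\mathcal B_j)\ \cdot\prod_{j\text{ heavy}}e^{a_j\ell}(q_3\phi)^{b_j}\mathrm{LR}_j(Z_j).$$
The pattern $Z$ is determined by $\mathcal A$, $\mathcal B$ and its heavy columns. Summing over $Z$ gives
$$\frac1{\pi(Z_0\mid X)}\le\exp\Big(\sum_{(i,j)\in Z_0}U_{ij}\Big)(1+F_1)\,e^{F_2},\tag{15}$$
where, with $\mathcal B$ admissible and $|T|\le R$,
$$F_1=\sum_{\mathcal B\ne\emptyset}w(\mathcal B)\phi^{|\mathcal B|}\prod_jM_j(\mathcal B_j),\qquad F_2=\sum_j\sum_{T:\,a>a_0}e^{a\ell}(q_3\phi)^b\,\mathrm{LR}_j(T).$$

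Integrating out $X_1,X_2,\dots$ in turn shows that $\bar E\prod_jM_j(\mathcal B_j)^h\le p^{o(1)|\mathcal B|}$. There are at most $p^{2b}$ edge sets of size $b$. Subadditivity of $x\mapsto x^h$, Hölder's inequality and (P2) therefore give
$$\bar EF_1^h\le\sum_{b\ge1}p^{o(1)b}p^{2b(1-h)}(p^2q_2\phi)^{hb}\le\sum_{b\ge1}p^{b\{2(1-h)-h\eta/2+o(1)\}}\to0 .$$

Under Assumption 5(a) we have $a_0\ge d$, so $F_2=0$. Under Assumption 5(b), concavity gives
$$n\log(1+a\theta)\ge(a/d)\,n\log(1+d\theta)\ge(2+\eta)a\ell .$$
Moreover $q_3\phi\le Rp^{-1-\eta/2}$ and $h(1+\eta/2)>1$, so that $\sum_B(q_3\phi)^{h|B|}\le\exp\{p(q_3\phi)^h\}\le e^R$. By Lemma 7.3,
$$\bar E[F_2^h1_G]\le p\,2^de^R\exp\{Cn\rho^{1/2}-h\eta n\rho^{1/3}/2\}\to0 .$$
Hence the right side of (15) tends to one in probability. $\square$

*Proof of Theorem 4.2 and the second part of Theorem 5.2.* It suffices to check Assumptions 1–5 for an arbitrary sequence in $\mathcal U(\epsilon_0,d,s)$. Put $\theta=(1+\eta)^3\mu_*^2/n$, which tends to zero and is at most $\epsilon_0^2s^2$. By (14), $|S_j|s^2\le\epsilon_0^{-2}$. With (4), this shows that $\Omega_0\in\mathcal C(d',\theta)$ for $d'=\min(d,\lfloor1/\theta\rfloor)$. Since $d'\le n/(11\log p)\le R$, Assumptions 1 and 3 hold with $d'$ in place of $d$.

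For the multiplicative prior, both choices of $\alpha_1$ give $m\le\alpha_1p^{1+o(1)}$ and $\alpha_2\ge\alpha_1p^{3/4}$. So $q_1$ and $q_2$ are both of the form
$$p^{o(1)}\alpha_1^2/\alpha_2^2=p^{-2-2\eta+o(1)}\sqrt n .$$
By Lemma 5.1, they also equal $p^{-2-2\eta+o(1)}\sqrt n$ for the beta-mixture prior. Hence Assumption 4 holds and $\Lambda\le2(1+\eta)^2\log p$. Assumption 2 follows because $m\le pd$.

When $\alpha_1=1$, Assumption 5(a) holds by hypothesis. In the other cases $q_3\le pRq_2$, which gives the second inequality of Assumption 5(b). For the first, $d'\theta\le1$ implies
$$n\log(1+d'\theta)\ge d'n\theta\log2\ge4(1+\eta)^3d'\log p\ge2(1+\eta)d'\Lambda.\qquad\square$$

### 7.4 Proofs of Theorems 6.1 and 6.2

*Proof of Theorem 6.2(a).* We use Section 7.2 with $R=d$, $\nu=n$, $\rho=(d+\log p)/n$ and $h=(1+\eta/2)/(1+\eta)$. Put
$$\ell_1=(1+\eta)\log(p/d),\qquad\ell=2(1+\eta)\log p,\qquad a_0=n\rho^{1/3}/\ell .$$
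The estimator has two stages. First, $\tilde Z_j$ minimizes $\frac n2\log\|(I-P_T)X_j\|^2+\ell_1|T|$ over parent sets with $|T|\le d$. Then $\hat Z_j$ minimizes the same criterion with $\ell$ in place of $\ell_1$, over those $T$ with $|T|\le d$ and $|T\triangle\tilde Z_j|\le a_0/2$.

If $\tilde Z_j=T$, then $e^{\ell_1(a-b)}\mathrm{LR}_j(T)\ge1$. By concavity, $n\log(1+a\theta)\ge2(1+\eta)a\ell_1$. Markov's inequality and Lemma 7.3 give
$$\bar P(\tilde Z_j=T,\ G)\le e^{Cn\sqrt\rho}e^{-h\ell_1(\eta a+b)}\le e^{Cn\sqrt\rho}(d/p)^b(d/p)^{\eta(a+b)/2}.$$
We have $\sum_B(d/p)^{|B|}\le e^d$ and $d/p\le p^{-c}$. So the sum of these bounds over all $j$ and all $T$ with $a+b>a_0/2$ is at most $p2^de^de^{Cn\sqrt\rho}p^{-c\eta a_0/4}$, which tends to zero.

Thus, with high probability, each $S_j$ is a candidate in the second stage and every candidate has $a\le a_0$. Lemma 7.2 applies because $m\le pd$ and $n\theta\ge(1+\eta)^2\mu_*^2$. It gives
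$$e^{\ell(a-b)}\mathrm{LR}_j(T)\le e^{-\ell b}M_j(B)\prod_{i\in A}U_{ij}.$$
With high probability all $U_{ij}<1$. Also $M_j(B)<e^{\ell b}$ for all $j$ and $B\ne\emptyset$, except with probability at most $\sum_{b\ge1}p^{1+b-(2+\eta-o(1))b}\to0$. So $S_j$ strictly beats every other candidate. $\square$

*Proof of Theorem 6.1 and Theorem 6.2(b).* By passing to subsequences we may treat the two terms of (1) separately. The first case also proves Theorem 6.1.

*Case 1: $n\theta\le(1-\eta)\mu_*^2$.* Here we use only $\log p=o(n)$ and $d\le\min(n,p/2)$. Put
$$\zeta=\eta/4,\qquad x=2\sqrt{\log p},\qquad\mu=x+(1-\zeta)\sqrt{2\log(pd)},\qquad\theta'=\mu^2/n.$$
Then $\mu^2\ge(1-\eta/2)\mu_*^2$ and $\mu\le2x$.

We construct a random parameter. Call the first $p_1=\lfloor p/2\rfloor$ vertices sinks and the others sources. Fix $d$ disjoint groups of $J=\lfloor p_1/d\rfloor$ sources. Independently for each sink and group, with probability $p^{-\zeta/2}$ draw one edge to the sink from a uniformly chosen member of the group. Give every source–sink pair an independent uniform sign $\sigma_{kj}$, and reveal all signs to the estimator. Let $H$ be the signed adjacency matrix, and set $L_0=I-\sqrt{\theta'}H$ and $D_0=I$.

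*The parameter lies in the class with high probability.* In-degrees are at most $d$. Every vertex has a binomial degree with mean at most $2dp^{-\zeta/2}$. Let $\Delta=\max(8/\zeta,\,2e\,dp^{-\zeta/4})$. By the Chernoff bound, a given degree exceeds $\Delta$ with probability at most $p^{-\zeta\Delta/4}\le p^{-2}$. Suppose that no degree does. Then $\|H\|\le\Delta$.

For independent signs $\sigma_i$ and fixed $k_1\times k_2$ matrices $A_i$, Tropp (2012) proves
$$P\Big(\Big\|\sum_i\sigma_iA_i\Big\|\ge t\Big)\le(k_1+k_2)e^{-t^2/(2v)},\qquad v=\max\Big(\Big\|\sum_iA_iA_i^T\Big\|,\Big\|\sum_iA_i^TA_i\Big\|\Big).$$
Given the pattern, $H$ is such a sum with $v\le\Delta$. Hence also $\|H\|^2\le4\Delta\log p$ with high probability. The two bounds give $\|H\|^2\le C\max(1,dp^{-\zeta/4}\log p)$. As $\theta'\le16\log p/n$ and $d\le n$, we get $\theta'\|H\|^2\to0$. All eigenvalues of $\Omega_0$ are then $1+o(1)$. So $\Gamma_j\succeq\{1-o(1)\}\theta'I$, and $\Omega_0\in\mathcal C(d,\theta)$.

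For Theorem 6.1, fix $\epsilon_1\in(\epsilon_0,1)$ with $(1-\eta/2)/\epsilon_1^2\ge(1-\eta)/\epsilon_0^2$. Multiply the sources by $\epsilon_1^{1/2}$ and the sinks by $\epsilon_1^{-1/2}$. This known rescaling leaves the selection problem unchanged. The eigenvalues now lie in $[\epsilon_0,\epsilon_0^{-1}]$, and the non-zero coefficients have size $\sqrt{\theta'}/\epsilon_1\ge s$. So the rescaled parameter is in $\mathcal U(\epsilon_0,d,s)$.

*The pattern cannot be recovered.* We return to the original scale. Let $P$ be the joint law of the parameter and the data, and let $\Pi$ be the conditional law of the pattern given $X$ and the signs. For every estimator and every $t>0$,
$$P(\hat Z=Z_0)\le t+P\{\Pi(Z_0)>t\}.$$
It therefore suffices to show that $\Pi(Z_0)\to0$ in probability.

Call $(k,j)$ *free* if $k$ belongs to a group that sends no edge to the sink $j$. With high probability there are at least $p^2/10$ free pairs. Let $\varepsilon_j$ be the noise vector of sink $j$. For a free pair,
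$$\log\frac{\Pi(Z_0\cup\{(k,j)\})}{\Pi(Z_0)}\ge\sqrt{\theta'}\sigma_{kj}\langle X_k,\varepsilon_j\rangle-\frac{\theta'}2\|X_k\|^2-\log\frac pd-\frac\zeta2\log p.\tag{16}$$
With high probability, all the norms $\|X_k\|$ and $\|\varepsilon_j\|$ are $\sqrt n\{1+o(1)\}$.

Given the pattern and the signs, the cosines $c_{kj}=\sigma_{kj}\langle X_k,\varepsilon_j\rangle/(\|X_k\|\|\varepsilon_j\|)$ are pairwise independent, by rotation invariance. Each has the law of $g_1/\|g\|$ with $g\sim N_n(0,I)$. For $\gamma=\zeta/32$,
$$P\{\sqrt n\,c_{kj}>(1-\gamma)x\}\ge P\{g_1>(1-\gamma^2)x\}-e^{-\gamma^2n/2}=p^{-2(1-\gamma^2)^2+o(1)}.$$
This is of larger order than $p^{-2}$. By Chebyshev's inequality, with high probability some free pair has $\sqrt n\,c_{kj}>(1-\gamma)x$. Now $\mu x\le8\log p$, and
$$\mu x-\mu^2/2=2\log p-(1-\zeta)^2\log(pd)\ge\log(p/d)+\zeta\log p.$$
For that pair, (16) is therefore at least $\{\zeta/4-o(1)\}\log p$. Hence $\Pi(Z_0)\to0$.

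*Case 2: $n\log(1+d\theta)\le2(1-\eta)d\log(p/d)$.* Let $Y_2,\dots,Y_p$ be independent standard normal variables. For a $d$-subset $S$ of $\{2,\dots,p\}$, let $Y_1$ be $\sqrt\theta\sum_{i\in S}Y_i$ plus independent standard normal noise. This model is in $\mathcal C(d,\theta)$; call the law of the data $P_S$. Let $Q$ be the law under which $Y_1$ is instead an independent $N(0,1+d\theta)$ variable. Then
$$I_S:=\log\frac{dP_S}{dQ}=\frac n2\log(1+d\theta)+\frac12\Big(\frac{\|X_1\|^2}{1+d\theta}-\|\varepsilon_1\|^2\Big).$$
Under $P_S$, its mean is at most $(1-\eta)d\log(p/d)$. Its variance is $nd\theta/(1+d\theta)\le n\log(1+d\theta)\le2d\log(p/d)$. Put $t=(1-\eta/2)d\log(p/d)$, which tends to infinity. Chebyshev's inequality gives $P_S(I_S>t)\to0$, uniformly in $S$. Finally,
$$P_S(\hat Z_1=S)\le P_S(I_S>t)+e^tQ(\hat Z_1=S).$$
The average of the last term over $S$ is at most $e^t/\binom{p-1}d\le e^t\{d/(p-1)\}^d\to0$. $\square$

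## 8 Discussion

Under bounded eigenvalues, the hierarchical models of CKG, suitably tuned, select the true DAG down to the information-theoretic threshold, without knowledge of the sparsity or the signal strength. Without eigenvalue bounds, the minimax sample size is (1).

Several questions remain. When $\Lambda$ is close to $2\log p$, Assumption 5(b) exceeds the second term of (1) by the factor $2\log p/\log(p/d)$. We attain that term with a two-stage estimator, and have not shown that a posterior attains it. The matrix $\Gamma_j$ conditions on all non-parents, so our results do not subsume the rate bounds of Gao, Tai and Aragam (2023), which condition on small sets only. We also leave open the exact thresholds when $d$ or $\log p$ is proportional to $n$ or the ordering is unknown, and whether the thresholds found here can be reached in polynomial time.
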